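# Evolution systems with cross-diffusion: the time component of Lie symmetries, classification and exact solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The question of when the time component τ of every Lie symmetry of an evolution system depends on t alone is studied for arbitrary order and arbitrary numbers of unknowns and space variables. An algebraic criterion on the principal symbol is proved and shown to be exact for constant symbols. A second criterion covers systems of mixed order. A reaction-diffusion system with a constant diffusion matrix can admit τ ≠ τ(t) only if it splits into two successive systems of ODEs. All autonomous two-component systems of this kind with τ ≠ τ(t) are determined. They include, after a change of variables, the degenerate pandemic model of Cherniha and Davydovych, whose symmetry algebra is obtained in closed form in every dimension.

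*Keywords:* evolution system; reaction-diffusion system; cross-diffusion; Lie symmetry classification; exact solution.

## 1 Introduction

Spatial models of epidemics often have a degenerate diffusion matrix, since some compartments do not move. Cherniha and Davydovych [1] carried out the Lie symmetry classification (LSC) of the COVID-19 model

$$u_t=d_1\Delta u+u(a-bu^\gamma),\qquad v_t=d_2\Delta u+k(t)u \tag{1}$$

in two space dimensions. Their main finding is that for $d_1=0$ the coefficient $\tau$ of $\partial_t$ in a symmetry may depend nonlinearly on $u$. This cannot happen for a scalar $(1+1)$-dimensional evolution equation of order at least two [2, 3]. They asked which restrictions on a *system* force $\tau=\tau(t)$. They also suggested that the anomaly is tied to the integrability of (1) with $d_1=0$.

The closest earlier answer is due to Kontogiorgis and Sophocleous [4]. For two equations in one space variable they showed that $\tau=\tau(t)$ apart from one special case, and Theorem 1 below is not claimed as new in that setting. Nikitin [5] classified two-component reaction-diffusion (RD) systems with triangular, including nilpotent, diffusion matrices, but all his operators have $\tau=\tau(t)$. The recent classification [6] concerns nonsingular matrices in one space dimension. The infinite-dimensional algebra studied in [7] does not act on $t$.

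In Section 2 we answer the question of [1] at the level of symbols for general evolution systems (Theorems 1 and 2). We then confirm the suggested link with integrability for RD systems with any number of components (Theorem 3) and settle the autonomous two-component case (Theorems 4 and 5). Section 3 applies the results to (1) and to a system with exponential kinetics. Section 4 discusses their scope.

## 2 Main Results

All functions are smooth and all statements are local. Repeated space indices are summed. Consider a system of order $r\ge2$,

$$U_t=F(t,x,U,\dots,U_J,\dots),\qquad U\in\mathbb R^m,\quad x\in\mathbb R^n,\quad |J|\le r, \tag{2}$$

where $U_J$ denotes space derivatives, and an operator

$$X=\tau\partial_t+\xi^i\partial_{x_i}+\eta\cdot\partial_U$$

with coefficients depending on $(t,x,U)$. As in [1], the invariance criterion is imposed on the system together with its differential consequences. Put

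$$Q=\eta-\tau F-\xi^iU_i,\qquad D_t=\partial_t+\sum D^J(F^a)\,\partial_{U^a_J},\qquad E=\sum D^J(Q^a)\,\partial_{U^a_J},$$

where $D_i$ are the total space derivatives. The criterion then reads [8, Chapter 5]

$$D_tQ=E(F). \tag{3}$$

We call $X$ *projectable* if $\tau=\tau(t)$. This is equivalent to the identical vanishing of

$$\theta=(D_1\tau,\dots,D_n\tau).$$

Following Douglis and Nirenberg [9], call real numbers $\omega_1,\dots,\omega_m$ and $\rho>1$ *admissible weights* if $F^a$ depends on $U^b_J$ only when $|J|+\omega_b\le\rho+\omega_a$. The corresponding symbol is the matrix

$$\mathcal A^{ab}(p)=\sum_{|J|=\rho+\omega_a-\omega_b}\frac{\partial F^a}{\partial U^b_J}\,p^J .$$

The choice $\omega=0$, $\rho=r$ gives the principal symbol $\mathcal A_r$. We write $\partial_\theta=\theta_i\partial_{p_i}$.

**Theorem 1.** *(i) Every Lie symmetry of (2) satisfies, at every jet,*

$$\big(\partial_\theta\mathcal A_r(p)\big)\,\mathcal A_r(p)=0\quad\text{for all }p. \tag{4}$$

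*In particular, $\mathcal A_r(\theta)^2=0$. Hence all Lie symmetries are projectable if, on a dense set of jets, (4) has no real solution $\theta\neq0$.*

*(ii) Conversely, let $\mathcal A_r$ have constant coefficients and let a constant vector $\theta\ne0$ satisfy (4). Then the system $U_t=\mathcal A_r(\nabla)U$ admits the operator $(\theta\cdot x)\partial_t$.*

**Theorem 2.** *Fix admissible weights and a Lie symmetry of (2). At every jet and for every $p$, each nonzero eigenvalue of $\mathcal A(p)$ is an eigenvalue of $\mathcal A(p+s\theta)$ for all $s$. In particular, $\mathcal A(\theta)$ is nilpotent. Hence all Lie symmetries are projectable if, on a dense set of jets, $\mathcal A(p)$ is non-nilpotent for every real $p\neq0$.*

**Remark 1.** By Theorem 1, the system $U_t=\nabla\cdot(A(t,x,U)\nabla U)+R(t,x,U,\nabla U)$ has only projectable symmetries if $A^2\neq0$ on a dense set. For (1), this condition is $d_1\ne0$.

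**Remark 2.** Theorem 2 reaches systems with $\mathcal A_r^2=0$. For the Boussinesq system $u_t=v_x$, $v_t=u_{xxx}+2uu_x$, the weights $\omega=(0,1)$, $\rho=2$ give the eigenvalues $\pm p^2$.

It does not extend to discrete symmetries. The system
$$u_t=u_{xx},\qquad v_t=w-u_x,\qquad w_t=u_{xxx}+v_x$$
satisfies its hypothesis with $\omega=(0,0,1)$, $\rho=2$. Yet it is equivalent to $u_t=u_{xx}$, $v_x=v_{tt}$, $w=u_x+v_t$, and so is invariant under $t\leftrightarrow x$, $u\leftrightarrow v$.

*Proof of Theorems 1 and 2.* We linearize (3) and compare symbols, a method due to Vinogradov and Krasil'shchik [10]. Theorem 2 requires in addition an estimate that is uniform over all powers of the symmetry.

Let $\mathcal M$ be the free module, over functions of jets, with basis $h^a_J$. Put $d\phi=\sum\phi_{U^a_J}h^a_J$. The derivations $D_i,D_t,E$ commute, by (3). Extend each of them to $\mathcal M$ by the Leibniz rule and $Vh^a_J=d(VU^a_J)$. The extensions commute with $d$, and hence with each other. For $Z=E+\tau D_t+\xi^iD_i$ we obtain

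$$Zh^a=d\eta^a-F^a\,d\tau-U^a_i\,d\xi^i, \tag{5}$$

$$[Z,D_i]=-\theta_iD_t-(D_i\xi^j)D_j,\qquad [Z,D_t]=-(D_t\tau)D_t-(D_t\xi^j)D_j. \tag{6}$$

Since $X$ is a point operator, (5) shows that $Z$ preserves the submodule $\mathcal M_0$ spanned by $h^1,\dots,h^m$.

Give $h^a_J$ the order $|J|+\omega_a$. If $e\in\mathcal M$ has order at most $N$, its terms of order exactly $N$ define a row vector $y(p)$ by the substitution $h^a_J\mapsto p^J\mathbf e_a$. We call $y$ the symbol of $e$.

An operator $P=\sum c_{kJ}D_t^kD^J$ has weight at most $W$ if $k\rho+|J|\le W$ in every term. The terms with equality define its symbol $\pi(\lambda,p)$, where $D_t\mapsto\lambda$ and $D_i\mapsto p_i$. Put $C=\max\omega_a-\min\omega_a$. We need three facts.

(a) *$Pe$ has order at most $N+W$ and symbol $y(p)\,\pi(\mathcal A(p),p)$.* Indeed, $D_i$ multiplies the symbol by $p_i$. Since $D_th^a=dF^a$, the operator $D_t$ multiplies it on the right by $\mathcal A(p)$.

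(b) *$\delta P:=[Z,P]$ has weight at most $W+\rho-1$ and symbol $-\lambda\,\partial_\theta\pi$.* By (6), the only contribution that raises the weight is the replacement of a factor $D_i$ by $-\theta_iD_t$. It raises the weight by $\rho-1>0$.

(c) *For every $j\ge0$, $Z^j$ raises the order by at most $j(\rho-1)+C$.* Indeed,
$$Z^j(Ph^a)=\sum_i\binom ji(\delta^iP)\,Z^{j-i}h^a,$$
and $Z^{j-i}h^a\in\mathcal M_0$ has order at most $\omega_a+C$.

For Theorem 1 take $\omega=0$, $\rho=r$. Write $D_th^a=\sum_bL^{ab}h^b$, where $L^{ab}$ contains only space derivatives and has symbol $\mathcal A_r^{ab}$. Applying $Z$ gives

$$D_tZh^a+[Z,D_t]h^a-\sum_bL^{ab}Zh^b=\sum_b(\delta L^{ab})h^b .$$

The left side has order at most $r<2r-1$. By (a) and (b), the symbol of order $2r-1$ on the right is row $a$ of $-(\partial_\theta\mathcal A_r)\mathcal A_r$. This proves (4). Setting $p=\theta$ and using Euler's identity gives $\mathcal A_r(\theta)^2=0$.

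In part (ii) we have $Q=-(\theta\cdot x)\mathcal A_r(\nabla)U$. Therefore $D_tQ-E(F)=(\partial_\theta\mathcal A_r)(\nabla)\,\mathcal A_r(\nabla)U=0$.

For Theorem 2 let $\chi(\lambda,p)=\det(\lambda I-\mathcal A(p))$. This polynomial is homogeneous of weight $m\rho$. Let $\Pi$ be an operator of that weight with symbol $\chi$. By (a) and the Cayley–Hamilton theorem, $\Pi$ raises the order by strictly less than $m\rho$. All orders lie in finitely many cosets of $\mathbb Z$, so there is $\varepsilon>0$ such that $\Pi$ raises the order by at most $m\rho-\varepsilon$.

Fix an integer $k$ with $k\varepsilon>2C$. For every $j\ge0$,

$$\delta^j(\Pi^k)\,h^a=\sum_{i=0}^j(-1)^i\binom ji Z^{j-i}\,\Pi^k\,Z^ih^a .$$

By (c) and $Z^ih^a\in\mathcal M_0$, the right side has order at most

$$\omega_a+2C+k(m\rho-\varepsilon)+j(\rho-1)<\omega_a+km\rho+j(\rho-1).$$

So the symbol of the left side at the latter order vanishes for every $a$. By (a) and (b), this means

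$$\mathcal A(p)^j\,\big(\partial_\theta^{\,j}\chi^k\big)(\mathcal A(p),p)=0,\qquad j=0,1,2,\dots$$

Apply this to an eigenvector with eigenvalue $\mu\ne0$. We obtain $(\partial_\theta^{\,j}\chi^k)(\mu,p)=0$ for all $j$. Since $k$ does not depend on $j$, Taylor's formula gives $\chi(\mu,p+s\theta)=0$ for all $s$.

Finally, $\chi(\lambda,0)=\lambda^m$ by homogeneity. Taking $p=\theta$ and $s=-1$ shows that $\mathcal A(\theta)$ has no nonzero eigenvalue. ∎

We turn to RD systems with a constant matrix $A\neq0$:

$$U_t=A\Delta U+R(t,x,U). \tag{7}$$

**Theorem 3.** *Suppose that (7) admits a non-projectable Lie symmetry. Then $A^2=0$, and near each point where $(\tau_x,\tau_U)\ne0$ one has $AR=f(t,x,AU)$ for some function $f$. Thus $Y=AU$ solves the ODE system $Y_t=f(t,x,Y)$. Once $Y$ is known, $U$ solves the ODE system $U_t=\Delta Y+R(t,x,U)$.*

*Proof.* Theorem 1 gives $A^2=0$. Put

$$K=\partial_t+R\cdot\partial_U,\qquad \zeta=\eta-\tau R,\qquad \mathbf\Delta=D_iD_i .$$

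Then $Q=\zeta-\tau A\Delta U-\xi^jU_j$, and (3) becomes

$$\begin{aligned}&D_t\zeta-R_U\zeta-\xi^jR_{x_j}+(\tau R_U-D_t\tau)A\Delta U-(D_t\xi^j)U_j\\&\qquad=A\big[\mathbf\Delta\zeta+\tau\mathbf\Delta R-(\mathbf\Delta\xi^j)U_j-2(D_i\xi^j)U_{ij}\big].\end{aligned}$$

Here $D_t\phi=K\phi+\phi_UA\Delta U$ for functions of $(t,x,U)$. The terms quadratic in second derivatives give $\tau_UA=0$. The products of first and second derivatives give

$$(\xi^j_UA\Delta U)U_j=(\xi^j_U\Delta U)AU_j+2(\xi^j_UU_i)AU_{ij}.$$

For one fixed $j$, set $U_j=U_{jj}=y$ and all other derivatives equal to zero. Then $(\xi^j_UAy)\,y=3(\xi^j_Uy)Ay$. If $Ay\ne0$, the vectors $y$ and $Ay$ are independent, because $A$ is nilpotent. Hence $\xi_U=0$.

Let $M=\zeta_U+\tau R_U$. The remaining terms split as follows, with $\Delta$ acting on the explicit variable $x$ only:

$$\xi^j_{x_i}+\xi^i_{x_j}=2\sigma\delta_{ij},\qquad MA-AM=(K\tau-2\sigma)A, \tag{8}$$

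$$A(\zeta_{UU}+\tau R_{UU})=0,\qquad 2A(\zeta_{x_jU}+\tau R_{x_jU})=(\Delta\xi^j)A-\xi^j_tI, \tag{9}$$

$$K\zeta-R_U\zeta-\xi^jR_{x_j}=A(\Delta\zeta+\tau\Delta R). \tag{10}$$

Since $A$ is singular, (9) forces $\xi_t=0$.

Now take a constant vector $y\in\ker A$. By (8), $A(\zeta_U+\tau R_U)y=0$. Differentiating this in $U^b$ and in $x_j$, and using (9), we obtain

$$\tau_{U^b}\,AR_Uy=0,\qquad \tau_{x_j}\,AR_Uy=0.$$

So $AR$ is constant along $\ker A$ wherever $(\tau_x,\tau_U)\neq0$. ∎

For an autonomous two-component system, Theorem 3 and a linear change of the unknowns leave only

$$u_t=f(u),\qquad v_t=\Delta u+g(u,v). \tag{11}$$

Suppose first that $ff''\ne0$, and introduce

$$c=\int\frac{du}{f}-t,\qquad s=f'(u),\qquad w=f''(u)\,v. \tag{12}$$

On solutions we have $c_t=0$, $s_t=ff''$ and $\Delta u=f\,(\Delta c+s|\nabla c|^2)$. With $(s,x)$ as independent variables, (11) therefore becomes

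$$c_s=0,\qquad w_s=\Delta c+s|\nabla c|^2+G(s,w),\qquad G=\frac gf+\frac{f'''}{f''}\,v . \tag{13}$$

The shifts $w\mapsto w+W(s)$ preserve this form and do not change $\tau$. We work near a generic point, so that $G_{ww}$ vanishes either identically or nowhere.

Let $\mathfrak c_n$ be the space of fields $\xi(x)$ with $\xi^j_{x_i}+\xi^i_{x_j}=2\sigma\delta_{ij}$ and $\Delta\xi=0$. The first condition implies $\Delta\xi=(2-n)\nabla\sigma$. So $\mathfrak c_2$ consists of all solutions of the Cauchy–Riemann system, while for $n\neq2$ the space $\mathfrak c_n$ is spanned by translations, rotations and the dilation.

**Theorem 4.** *Let $ff''\ne0$. Every Lie symmetry of (11) has the form*

$$X=\varphi(c)\partial_c-\psi\,\partial_s+\xi^j\partial_{x_j}-\big(2\sigma w+B(s,c,x)\big)\partial_w,\qquad \psi=s\varphi'+\varphi'',\quad \xi\in\mathfrak c_n. \tag{14}$$

*In the original variables, its coefficients of $\partial_t$ and $\partial_u$ are*

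$$\tau=-\varphi-\frac{\psi}{ff''},\qquad \eta^1=-\frac{\psi}{f''}. \tag{15}$$

*Up to a shift of $w$, the algebra is larger than that of time translations and Euclidean motions exactly in the following cases. In each case the conditions shown describe the whole algebra.*

| Case | $G$ | $\varphi$ | $\sigma$ | $B$ |
|---|---|---|---|---|
| 1) | $0$ | arbitrary | no further condition | $H(c,x)$ |
| 2) | $\nu w/(s-s_0)$, $\nu\ne0$ | $\varphi''+s_0\varphi'=0$ | no further condition | $H(c,x)\lvert s-s_0\rvert^\nu$ |
| 3) | $\mu(s)w$, any other $\mu$ | constant | no further condition | $H(c,x)\exp\int\mu\,ds$ |
| 4) | $\kappa e^{lw}$, $\kappa l\ne0$ | arbitrary | $0$ | $-\varphi'/l$ |
| 5) | $\lvert s-s_0\rvert^{\nu-1}\Phi\big(w\lvert s-s_0\rvert^{-\nu}\big)$, $\nu s_0=0$ | $\varphi''+s_0\varphi'=0$ | $\nu\varphi'/2$ | $0$ |

*Here $H$ is arbitrary. In case 5), $\Phi''\ne0$ and $G$ is not reducible to case 4).*

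*Non-projectable symmetries always exist in cases 1) and 4). In cases 2) and 5) they exist if and only if*

$$f\,(1+N')\not\equiv(f'+s_0)N,\qquad N=\frac{f'-s_0}{f''}. \tag{16}$$

*They exist in no other case.*

**Theorem 5.** *Let $f$ be affine.*

*(i) If $f$ is constant, then (11) admits $x_1\partial_t$ for every $g$.*

*(ii) Otherwise a shift of $u$ and a rescaling of $t$ and $v$ give $f=u$. For $u\neq0$, a non-projectable symmetry exists if and only if $g$ solves the linear equation*

$$yg_u+\big((y'+\kappa_1)v+\beta\big)g_v-\Big(\frac yu+\kappa_1\Big)g=u\,(y''v+\beta'-\kappa_2) \tag{17}$$

*for some functions $y(u),\beta(u)$ and constants $\kappa_1,\kappa_2$ satisfying one of the following conditions:*

- *(A) $\kappa_2=0$ and $(y,\kappa_1)\ne(0,0)$;*
- *(B) $\kappa_1\ne0$, and either $y\not\equiv-\kappa_1u$ or $n=1$.*

*Proof of Theorems 4 and 5.* Put $z=\eta^1-\tau f$. For system (11), the equation $\tau_UA=0$ and equations (8)–(10) state the following. The functions $\tau$ and $z$ do not depend on $v$, the field $\xi(x)$ is conformal, and

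$$z_{uu}+\tau f''=0,\qquad 2z_{ux_j}=\Delta\xi^j,\qquad Kz=f'z, \tag{18}$$

$$\eta^2=\alpha v+\beta(t,x,u),\qquad \alpha=z_u+\tau f'+K\tau-2\sigma, \tag{19}$$

$$K\eta^2-gK\tau-\eta^1g_u-\eta^2g_v=\Delta z. \tag{20}$$

These conditions are necessary and sufficient.

*The case $ff''\neq0$.* Differentiating $Kz=f'z$ in $u$ gives $K(z_u)=f''z$. A further differentiation in $x_j$ gives $f''z_{x_j}=K(\Delta\xi^j)/2=0$. Thus $z_x=0$ and $\xi\in\mathfrak c_n$.

The last equation of (18) now gives $z=f\varphi(c)$, and the first gives (15). Substituting into (19), we find

$$\alpha=-2\sigma-\eta^1\frac{f'''}{f''}.$$

In the variables (12), these formulae are exactly (14).

Since $\Delta z=0$, equation (20) together with $Kz=f'z$ says that $[K,X]$ is proportional to $K=ff''(\partial_s+G\partial_w)$. This is the single condition

$$B_s+2\sigma G=(\psi G)_s+(2\sigma w+B)G_w. \tag{21}$$

We analyse it at fixed $(c,x)$, as in the furcate splitting method [11].

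Let $G_{ww}\equiv0$. A shift gives $G=\mu(s)w$, and (21) splits into $B_s=\mu B$ and $(\psi\mu)_s=0$. If $\varphi'\neq0$ at some point, the second equation gives $\mu=\nu/(s-s_0)$. It then reduces to $\nu(\varphi''+s_0\varphi')=0$. This yields cases 1)–3).

Let $G_{ww}\ne0$. Denote by $\mathfrak h$ the Lie algebra of symmetries of the ODE $w_s=G$ that have the form

$$(e_1s+e_0)\partial_s+(e_2w+B(s))\partial_w$$

with constant $e_i$. Equation (21) says that $\psi\partial_s+(2\sigma w+B)\partial_w\in\mathfrak h$ for each $(c,x)$.

If $e_1=e_0=0$, differentiating the symmetry condition in $w$ gives $(e_2w+B)G_{ww}=0$, so the element is zero. Hence $\mathfrak h$ embeds in $\langle\partial_s,s\partial_s\rangle$. An extension of the algebra therefore requires $\varphi'\not\equiv0$, and then $\mathfrak h$ contains an element with $e_1=1$. There are two possibilities.

- **$\dim\mathfrak h=1$.** Away from $s=s_0$, a shift turns the generator into $(s-s_0)\partial_s+\nu w\partial_w$. Then $G$ has the form 5), with $\varphi''=-s_0\varphi'$, $2\sigma=\nu\varphi'$ and $B=0$. Since $\sigma$ depends only on $x$ and $\varphi$ only on $c$, we get $\nu\varphi''=0$. Hence $\nu s_0=0$.

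- **$\dim\mathfrak h=2$.** The derived algebra has $e_1=e_2=0$, and a shift turns its generator into $\partial_s$. Thus $G=G(w)$. Take a second generator $s\partial_s+(\nu w+B_1)\partial_w$. Its commutator with $\partial_s$ shows that $B_1$ is constant, and $(\nu w+B_1)G'=(\nu-1)G$. For $\nu=0$ this is case 4), with $l=-1/B_1$. For $\nu\ne0$, a constant shift removes $B_1$, and $2\sigma=\nu\varphi'$ forces $\varphi''=0$. This is case 5) with $s_0=0$.

It remains to test projectability. By (15), $\tau_x=\tau_v=0$. If $\varphi$ is constant, so is $\tau$. If $\varphi$ is arbitrary, $\tau_u$ contains the free term $-\varphi'''/(f^2f'')$. If $\varphi''=-s_0\varphi'$, then $\tau=-\varphi-\varphi'N/f$ and

$$\tau_u=-\frac{\varphi'}{f^2}\big[f(1+N')-(f'+s_0)N\big].$$

This proves Theorem 4.

*The case of affine $f$.* For constant $f$, the choice $\tau=x_1$, $\xi=\eta=0$, $z=-fx_1$ satisfies (18)–(20).

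Let $f=u$. Then (18) gives

$$z=e^tP(x)+q(x)u,\qquad q=\tfrac{2-n}{2}\sigma+\text{const},$$

and places no restriction on $\tau$. Use the variables $u$, $x$ and $\hat c=ue^{-t}$, and write $y=\eta^1$. Then

$$\tau=\frac yu-q-\frac P{\hat c},\qquad \alpha=y_u+\kappa_1,\qquad \Delta z=\kappa_2u,$$

where

$$\kappa_1=-2\sigma-\frac P{\hat c},\qquad \kappa_2=\frac{\Delta P}{\hat c}+\Delta q. \tag{22}$$

At each fixed $(\hat c,x)$, equation (20) is precisely (17). Let $S$ be the vector space of solutions $(y,\beta,\kappa_1,\kappa_2)$ of (17).

Suppose that $S$ contains an element satisfying (A) or (B), normalized so that $\kappa_1\in\{0,1\}$. We multiply it by a function of $(\hat c,x)$ compatible with (22).

- If $\kappa_1=0$, then $\kappa_2=0$ and $y\ne0$. Take $\xi=P=q=0$ and the multiplier $x_1$. Then $\tau=x_1y/u$.
- If $\kappa_1=1$ and $y\not\equiv-u$, take $\xi=q=0$, a nonconstant solution of $\Delta P+\kappa_2P=0$, and the multiplier $-P/\hat c$. Then $\tau=-(1+y/u)P/\hat c$.
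- If $\kappa_1=1$ and $y\equiv-u$, take $P=0$ and the multiplier $-2\sigma$. We need $\Delta q=-2\kappa_2\sigma$, and then $\tau=\frac{n+2}2\sigma+\text{const}$. For $\kappa_2=0$, use the special conformal field with $\sigma=x_1$. For $n=1$, use a nonconstant solution of $\sigma''=-4\kappa_2\sigma$.

In each case $\tau$ depends on $x$.

Conversely, suppose that no element of $S$ satisfies (A) or (B).

If $\kappa_1=0$ on $S$, then (22) gives $\sigma=P=0$ for every symmetry. So $q$ is constant and $\kappa_2=0$. The failure of (A) gives $y=0$, and $\tau$ is constant.

Otherwise the failure of (A) and (B) implies that $n\ge2$, and that on $S$ we have $y=-\kappa_1u$ and $\kappa_2=\lambda\kappa_1$ with a fixed $\lambda\ne0$. By (22), $\Delta q=-2\lambda\sigma$. But $\Delta q=0$, because $q$ is constant for $n=2$ and a conformal factor $\sigma$ is affine for $n\geq3$. Hence $\sigma=0$, and $\tau=2\sigma-q$ is constant. ∎

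Projectability depends on the choice of the time variable, so one may ask whether a change of variables can restore it.

**Corollary.** *Let $ff''\ne0$. Near a generic point, a point transformation takes (11) to an evolution system with only projectable symmetries if and only if (11) belongs to neither case 1) nor case 4).*

*Proof.* The normal form (13) depends only on $G$. In cases 2) and 5), we may therefore return to the form (11) with $f=u^2-s_0^2/4$. For this function the two sides of (16) coincide. Outside cases 1), 2), 4) and 5), all symmetries are already projectable.

In cases 1) and 4), a new time $T$ would satisfy $d(XT)\wedge dT=0$ for every symmetry $X$. Take $\xi=0$, $H=0$ and $\varphi=(c-c_0)^3/6$. At $c=c_0$ we get $d(XT)=-T_s\,dc$, which forces $T_s=0$. Since $c_0$ is arbitrary, $T_s\equiv0$.

Next take $X=(c-c_0)\partial_w$ in case 1), or $\varphi=(c-c_0)^2/2$ in case 4). The same argument gives $T_w\equiv0$.

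So $T=T(c,x)$, and on every solution $T$ is a function of $x$ alone. If $(T,\tilde x)$ are the new independent variables, the equation $c_s=0$ then constrains the data on each slice $T=\text{const}$. An evolution system admits no such constraint. ∎

## 3 Exact solutions and their interpretation

**Example 1.** Consider (1) in any dimension with $d_1=0$, $d_2=1$, $u>0$ and $b\gamma(\gamma+1)\ne0$. Put $f=u(a-bu^\gamma)$.

Choose $V(t,u)$ with $V_t+fV_u=k(t)u$. The substitution $\bar v=v-V$ gives (11) with $g=0$, so $k(t)$ plays no role in the classification. Since $uf''=\gamma(s-a)$ and $uf'''=(\gamma-1)f''$, we find

$$G=\frac{\gamma-1}{\gamma}\,\frac{w}{s-a}.$$

This is case 1) for $\gamma=1$ and case 2) for $\gamma\neq1$. The full algebra consists of the operators

$$X=-\Big(\varphi+\frac\psi{ff''}\Big)\partial_t+\xi^j\partial_{x_j}-\frac\psi{f''}\partial_u+\Big[\Big(\frac{(\gamma-1)\psi}{uf''}-2\sigma\Big)\bar v+H(c,x)\Big]\partial_{\bar v}. \tag{23}$$

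Here $\xi\in\mathfrak c_n$ and $H$ is arbitrary. The function $\varphi$ is arbitrary for $\gamma=1$ and satisfies $\varphi''+a\varphi'=0$ otherwise.

For $n=2$ and $\gamma=1$, Theorem 4 of [1] describes this algebra through integrals of functions subject to an unsolved constraint. Formula (23) solves that constraint and shows that the algebra contains a copy of the algebra of all vector fields $\varphi(c)\partial_c$ on the line. For instance, $a=0$, $c=(bu)^{-1}-t$ and $\varphi=b^3c^3/3$ give

$$\tau=\frac{b^3t^3}3-\frac1{3u^3},\qquad \eta^1=b^2t(1-btu),$$

in agreement with operator (28) of [1].

The parameter $a\ne0$ can be removed as well. Under

$$\tilde c=\Gamma(c),\qquad \tilde s=\frac s{\Gamma'}-\frac{\Gamma''}{\Gamma'^2},$$

both $\partial_s$ and $\Delta c+s|\nabla c|^2$ are multiplied by $\Gamma'$. Taking $\Gamma=e^{ac}/a$ gives $\tilde s=(s-a)e^{-ac}$. In the original variables, this is the transformation

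$$\tilde t=e^{ac}\Big(\frac1{b\gamma u^\gamma}-\frac1a\Big),\qquad \tilde u=e^{-ac/\gamma}u,\qquad \tilde v=e^{ac(\gamma-1)/\gamma}\,\bar v,$$

which maps the system to $\tilde u_{\tilde t}=-b\tilde u^{\gamma+1}$, $\tilde v_{\tilde t}=\Delta\tilde u$.

Thus the four cases of [1, Theorem 4] reduce to two. By the Corollary, the dependence of $\tau$ on $u$ is removable for $\gamma\ne1$ and is not removable for $\gamma=1$.

**Example 2.** The system

$$u_t=u(1-u),\qquad v_t=\Delta u+\kappa\,u(1-u)e^v,\qquad \kappa\ne0, \tag{24}$$

has $G=\kappa e^{-w/2}$ and belongs to case 4). Put $c=\ln\frac u{1-u}-t$ and $\psi=(1-2u)\varphi'+\varphi''$. For every function $\varphi(c)$, the system admits

$$X=\Big(\frac{\psi}{2u(1-u)}-\varphi\Big)\partial_t+\frac\psi2\,\partial_u+\varphi'\,\partial_v. \tag{25}$$

With $u$ as the evolution variable, the second equation becomes

$$v_u=\Lambda_u+\kappa e^v,\qquad \Lambda(u,x)=u\,\Delta c+u(1-u)|\nabla c|^2 .$$

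This equation is linear in $e^{-v}$. Hence the general solution with $0<u<1$ is

$$u=\frac1{1+e^{-t-c(x)}},\qquad v=\Lambda(u,x)-\ln\Big(h(x)-\kappa\int_0^ue^{\Lambda(y,x)}dy\Big),$$

where $c$ and $h$ are arbitrary functions for which the logarithm is defined. For $\kappa<0$ and $h>0$, the solution exists for all $t$ and is bounded at each $x$.

The front $u=1/2$ reaches the point $x$ at time $-c(x)$. The flow of (25) replaces $c$ by $\Gamma(c)$, so it keeps the successive shapes of the front and relabels their arrival times. For example, it maps a plane front of constant speed locally to a plane front of variable speed.

## 4 Conclusions

Theorem 1 answers the question raised in [1] as far as the principal symbol is concerned. A constant symbol forces $\tau=\tau(t)$ for all lower-order terms exactly when (4) has no real solution $\theta\neq0$. Theorem 2 adds a criterion that takes lower-order terms into account. Both hold for fully nonlinear systems of any size, order and dimension.

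For RD systems with a constant diffusion matrix, Theorem 3 shows that a non-projectable symmetry forces a splitting into ODEs. Theorems 4 and 5 give necessary and sufficient conditions in the autonomous two-component case. Apart from Example 1 in two space dimensions, which is treated in [1], we have not found these systems listed with such symmetries. In particular, the operators (25) do not occur in [5].

The general criteria do not decide every individual system whose symbols are all degenerate. Two classification problems remain open: nonconstant nilpotent diffusion matrices, and the split systems of Theorem 3 with three or more components.

## References

1. R. Cherniha, V. Davydovych, A reaction-diffusion system with cross-diffusion: Lie symmetry, exact solutions and their applications in the pandemic modeling. arXiv:2012.13452 (2020).
2. B.A. Magadeev, On group classification of nonlinear evolution equations. *Algebra i Analiz* **5** (1993) 141–156.
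3. J.G. Kingston, C. Sophocleous, On form-preserving point transformations of partial differential equations. *J. Phys. A* **31** (1998) 1597–1619.
4. S. Kontogiorgis, C. Sophocleous, On the simplification of the form of Lie transformation groups admitted by systems of evolution differential equations. *J. Math. Anal. Appl.* **449** (2017) 1619–1636.
5. A.G. Nikitin, Group classification of systems of non-linear reaction-diffusion equations with general diffusion matrix. III. Triangular diffusion matrix. arXiv:math-ph/0502048 (2005).
6. O.A. Voloshyn, M.I. Serov, O.O. Vaneeva, Group classification of a class of systems of nonlinear diffusion equations. I. arXiv:2611.32136 (2026).
7. R. Cherniha, J.R. King, Nonlinear systems of PDEs admitting infinite-dimensional Lie algebras and their connection with Ricci flows. II: The two-dimensional space case. arXiv:2608.11128 (2026).
8. P.J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed. Springer, New York, 1993.
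9. A. Douglis, L. Nirenberg, Interior estimates for elliptic systems of partial differential equations. *Comm. Pure Appl. Math.* **8** (1955) 503–538.
10. A.M. Vinogradov, I.S. Krasil'shchik, A method of computing higher symmetries of nonlinear evolution equations, and nonlocal symmetries. *Dokl. Akad. Nauk SSSR* **253** (1980) 1289–1293.
11. A.G. Nikitin, R.O. Popovych, Group classification of nonlinear Schrödinger equations. *Ukrainian Math. J.* **53** (2001) 1255–1265.
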